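# A short proof of the free Berry–Esseen theorem for bounded variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu$ be a probability measure on $[-L,L]$ with mean $0$ and variance $1$. Kargin proved that, for large $n$, its normalized $n$-fold free convolution is within Kolmogorov distance $2^{16}L^3/\sqrt n$ of the semicircle law. We give a short proof directly from the definition of free convolution. It uses no smoothing inequality, no estimate of an inverse function and no stability analysis. It gives the bound $5L/\sqrt n$, for every $n$, in total variation.

## 1. Introduction

For a compactly supported probability measure $\mu$ on $\mathbb R$, let
$$G_\mu(z)=\int\frac{\mu(dt)}{z-t}$$
be its Cauchy transform. It is invertible near $\infty$, and its inverse $K_\mu$ is defined in a punctured neighbourhood of $0$. The $n$-fold free convolution $\mu^{\boxplus n}$ is the compactly supported probability measure determined by
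$$K_{\mu^{\boxplus n}}(g)=nK_\mu(g)-\frac{n-1}{g}.\tag{1}$$
This description is due to Voiculescu [V86], and it is the definition used in [K07].

Put $\mu^{(n)}(A)=\mu^{\boxplus n}(\sqrt n\,A)$. Write
$$\gamma_t(dx)=\frac1{2\pi t}\sqrt{(4t-x^2)_+}\,dx$$
for the semicircle law of variance $t$. The total variation distance $d_{TV}(\alpha,\beta)$ is the supremum of $|\alpha(A)-\beta(A)|$ over Borel sets $A$. The Kolmogorov distance $d_K$ is the same supremum over half-lines $(-\infty,x]$.

**Theorem.** *Let $\mu$ be a probability measure on $[-L,L]$ with mean $0$ and variance $1$. Then for every $n\ge1$,*
$$d_K(\mu^{(n)},\gamma_1)\le d_{TV}(\mu^{(n)},\gamma_1)\le\frac{5L}{\sqrt n}.$$

Unit variance forces $L\ge1$. The theorem therefore contains the main theorem of Kargin [K07], which states that $d_K(\mu^{(n)},\gamma_1)\le 2^{16}L^3/\sqrt n$ for all sufficiently large $n$.

### Previous results and proofs

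- **Kargin [K07]** applies Lagrange inversion twice and integrates the resulting series term by term. He concludes with Bai's smoothing inequality [Ba93] and the Bercovici–Voiculescu theorem on convergence of supports [BV95].

- **Chistyakov and Götze [CG08, CG13]** use subordination and allow unbounded support. In [CG13] they prove $d_K\le c\,n^{-1/2}\int|t|^3d\mu$ with an absolute constant $c$, which implies $d_K\le cL/\sqrt n$. For compactly supported $\mu$ they also find the exact asymptotics of $d_{TV}$, through an expansion of the density. The remainder and the threshold for $n$ in that result depend on $\mu$.

- **Neufeld [N24]** extends Kargin's bound to bounded summands with different laws. She analyses cubic and quadratic equations for the subordination functions and applies a Bai-type inequality.

- **Díaz and Jaramillo [DJ24]** develop a free Stein method. Using [BV95], they give a total variation bound of order $n^{-1/2}$ for bounded summands and large $n$.

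- **Maejima and Sakuma [MS26]** prove the full analogue of the classical Berry–Esseen bound, for summands with different laws and $2+\delta$ moments. Theirs is the most direct earlier proof that I know. Even without its truncation step, it needs an $R$-transform estimate obtained from Rouché's theorem, a continuation argument for a perturbed quadratic equation, a selection of the correct root, two integral estimates and a Bai-type inequality.

### What is new

The contribution is the proof. We never estimate the difference of two Cauchy transforms. We show instead that $\mu^{\boxplus n}$ dominates a slightly shrunken copy of $\gamma_n$, of mass at least $1-5L/\sqrt n$. Since both are probability measures, this one-sided bound suffices.

Apart from (1) and elementary inequalities, we use only the identity theorem, Fatou's lemma and Stieltjes inversion. The last says that, for a probability measure $\nu$, the measures $-\frac1\pi\operatorname{Im}G_\nu(x+iy)\,dx$ converge weakly to $\nu$ as $y\downarrow0$.

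To my knowledge, the explicit total variation bound, uniform in $\mu$ and $n$, is also new. We do not reprove the extensions to unbounded or non-identical summands.

Three ingredients are borrowed, and each is proved below in the form needed.

- Step 1 is the subordination identity [V93, Bi98], in the explicit form it takes for convolution powers [BB04]. It is also the starting point of [CG08, CG13].
- Reading a density from the real and imaginary parts of such an identity is an idea of Biane [Bi97]. See also [W10, H15].
- The lemma is an elementary substitute for the Nevanlinna representation of $1/G_\mu$ used by Maassen [M92].

## 2. The proof

Let $X$ be an ordinary random variable with law $\mu$. Write $\|Y\|=(\mathbb E|Y|^2)^{1/2}$, so that $\mathbb EX=0$, $\|X\|=1$ and $|X|\le L$. Let $\mathbb C^+$ be the open upper half-plane. A Cauchy transform has strictly negative imaginary part on $\mathbb C^+$, so its reciprocal maps $\mathbb C^+$ into itself.

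**Lemma.** *For each $w\in\mathbb C^+$ there are $a>0$ and $m\in[-L,L]$ such that*
$$w-\frac1{G_\mu(w)}=\frac{\bar w-m}{a^2}\qquad\text{and}\qquad\bigl||w|-a\bigr|\le L.$$

*Proof.* Put $r=w-1/G_\mu(w)$ and define the bounded random variable $\xi$ by
$$(w-X)\,\xi=X-r.\tag{2}$$
Then $\xi=\frac{w-r}{w-X}-1$, so $\mathbb E\xi=0$. Since $X$ is not constant, $\|\xi\|>0$. Set
$$a=\frac1{\|\xi\|},\qquad m=\frac{\mathbb E[X|\xi|^2]}{\mathbb E|\xi|^2}\in[-L,L].$$

Taking expectations in (2) gives $r=\mathbb E[X\xi]$. Multiplying (2) by $\bar\xi$ and taking expectations gives $(w-m)/a^2=\mathbb E[X\bar\xi]=\bar r$. This is the first claim.

Next, (2) can be written as $w\xi-X=X\xi-\mathbb E[X\xi]$. Centering does not increase the norm, so
$$\bigl||w|\,\|\xi\|-1\bigr|\le\|w\xi-X\|\le\|X\xi\|\le L\|\xi\|.$$
Dividing by $\|\xi\|$ gives the second claim. $\square$

**Proof of the theorem.** We may assume $\sqrt n>5L$, since $d_{TV}\le1$. Put
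$$\nu=\mu^{\boxplus n},\qquad R=\sqrt{n-1}-\tfrac32L,\qquad S=\sqrt n+L.$$
Then $0<R<\sqrt n<S$.

**Step 1: a change of variable.** For $z\in\mathbb C^+$ define
$$w=w(z)=\frac1n\Bigl(z+\frac{n-1}{G_\nu(z)}\Bigr).$$
This is a holomorphic map of $\mathbb C^+$ into itself. For large $|z|$, equation (1) at $g=G_\nu(z)$ says that $w=K_\mu(G_\nu(z))$. Hence
$$G_\nu(z)=G_\mu(w)\tag{3}$$
for large $|z|$, and so for all $z\in\mathbb C^+$ by the identity theorem.

The definition of $w$ now reads $z=w+(n-1)\bigl(w-1/G_\mu(w)\bigr)$. Take $a$ and $m$ from the lemma and put $\theta=\sqrt{n-1}/a$. These three numbers depend on $z$. Then $z=w+\theta^2(\bar w-m)$. With $z=x+iy$ and $w=u+iv$, this is
$$x=(1+\theta^2)\,u-\theta^2m,\qquad y=(1-\theta^2)\,v.\tag{4}$$

**Step 2: a semicircular lower bound.** Since $y,v>0$, equation (4) gives $\theta<1$. Also $\frac{1+\theta^2}2\ge\theta$. Therefore
$$\Bigl|\frac x2+iv\Bigr|\ \ge\ \Bigl|\frac{1+\theta^2}2\,u+iv\Bigr|-\frac L2\ \ge\ \theta|w|-\frac L2\ \ge\ \theta(a-L)-\frac L2\ \ge\ R.\tag{5}$$

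Fix $x$ with $|x|<2R$. By (5), $v\ge\frac12\sqrt{4R^2-x^2}>0$ for all $y>0$. As $y\downarrow0$, the second equation in (4) thus forces $\theta\to1$, that is, $a\to\sqrt{n-1}$.

By (3), Jensen's inequality and the identity $\mathbb E|w-X|^2=|w|^2+1$,
$$-\operatorname{Im}G_\nu(x+iy)=\mathbb E\,\frac{v}{|w-X|^2}\ \ge\ \frac v{|w|^2+1}\ \ge\ \frac{\frac12\sqrt{4R^2-x^2}}{(a+L)^2+1}.$$
The last denominator tends to $n+2L\sqrt{n-1}+L^2\le S^2$. Hence
$$\liminf_{y\downarrow0}\Bigl(-\frac1\pi\operatorname{Im}G_\nu(x+iy)\Bigr)\ \ge\ q(x):=\frac{\sqrt{(4R^2-x^2)_+}}{2\pi S^2}.$$
This also holds for $|x|\ge2R$, where $q(x)=0$. By Stieltjes inversion and Fatou's lemma, $\int f\,d\nu\ge\int fq\,dx$ for every bounded continuous $f\ge0$. Thus $\nu\ge q\,dx$ as measures.

**Step 3: comparison of masses.** We also have $\gamma_n\ge q\,dx$, because $R<\sqrt n<S$. Moreover $q\,dx=(R/S)^2\gamma_{R^2}$. So $\nu-q\,dx$ and $\gamma_n-q\,dx$ are positive measures with the same mass $1-(R/S)^2$, and their values on any set differ by at most this mass. Dilation preserves $d_{TV}$, so
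$$d_{TV}(\mu^{(n)},\gamma_1)=d_{TV}(\nu,\gamma_n)\le1-\frac{R^2}{S^2}\le\frac{2(S-R)}S\le\frac{5L+2/\sqrt n}{\sqrt n+L}\le\frac{5L}{\sqrt n}.$$
The last two inequalities use $\sqrt n-\sqrt{n-1}\le1/\sqrt n$ and $2\le5L^2$. $\blacksquare$

## 3. Two remarks

Neither remark is needed for the proof.

**Where the semicircle comes from.** When $\theta=1$, the lemma places $w=u+iv$ within distance $L$ of the circle of radius $\sqrt{n-1}$. By (4), its abscissa $u$ is within $L/2$ of $x/2$. By (3), the density of $\nu$ at $x$ is approximately $v/(\pi n)$. The graph of the density is thus, up to scaling and small errors, the upper half of that circle.

**The order $L/\sqrt n$ is optimal.** We use Voiculescu's bound that $\mu^{(n)}$ is supported in $[-2-L/\sqrt n,\,2+L/\sqrt n]$ ([V86]; see also [CG13, §2]). For $n\ge L^2$, the support therefore lies in $[-3,3]$.

Let $m_3$ be the third moment of $\mu$. Since $K_\mu(g)=g^{-1}+g+m_3g^2+\cdots$, equation (1) shows that $\mu^{(n)}$ has third moment $m_3/\sqrt n$. Let $F_n$ and $\Phi$ be the distribution functions of $\mu^{(n)}$ and $\gamma_1$. Integration by parts gives
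$$\frac{|m_3|}{\sqrt n}=\Bigl|\int_{-3}^3 3x^2\bigl(F_n(x)-\Phi(x)\bigr)\,dx\Bigr|\le54\,d_K(\mu^{(n)},\gamma_1).$$
The measure $\mu=(\delta_L+L^2\delta_{-1/L})/(1+L^2)$ has mean $0$, variance $1$ and $m_3=L-1/L$. For $L\ge\sqrt2$ and $n\ge L^2$, it satisfies
$$d_K(\mu^{(n)},\gamma_1)\ge\frac{L}{108\sqrt n}.$$
So the theorem is sharp in both $L$ and $n$, up to the numerical constant.
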